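\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\J}{\mathsf J}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Stochastic Landau-Lifshitz-Bloch equation]{Non-uniqueness of invariant measures of the stochastic Landau-Lifshitz-Bloch equation in unbounded domains}
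\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper concerns the number of invariant measures of the stochastic Landau-Lifshitz-Bloch equation on $\R^d$, $d=1,2$. Such measures are known to exist and to depend upper semicontinuously on the noise intensity. We first check that they are unique for weak noise. We then construct, in both dimensions, an admissible noise for which there are at least two ergodic invariant measures. Hence the equation can undergo a noise-induced transition, and the passage to a subsequence in the known limit theorems is necessary. The proof combines an instability caused by localized damping, Girsanov perturbations with compact support, and a maximum argument for the transverse magnetization.
\end{abstract}
\maketitle

\section{Introduction}
Near and above the Curie temperature, the spin polarization $\bu=(u_1,u_2,u_3)$ of a ferromagnet does not have constant length. Its evolution is described by the Landau-Lifshitz-Bloch (LLB) equation of Garanin \cite{Gar}. With all physical constants equal to one, the equation reads
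$$\partial_t\bu=\mathrm H+\bu\times \mathrm H,\qquad \mathrm H=\Delta\bu-(1+|\bu|^2)\bu .$$
Weak solutions in bounded domains were constructed by Le \cite{Le}. We study the long time behavior of this equation on $\R^d$, $d=1,2$, when a white in time noise is added to $\mathrm H$.

\subsection{Motivations}
The stochastic equation with intensity $\varepsilon\in[0,1]$ is
\be\label{llb}
d\bu=\big[\Delta\bu+\bu\times\Delta\bu-(1+|\bu|^2)\bu\big]dt+\varepsilon\sum_k(\bu\times\bff_k+\bff_k)\circ dW_k ,
\ee
where the $W_k$ are independent real Wiener processes and
\be\label{hyp}
\sum_k\|\bff_k\|_{W^{1,\infty}(\R^d)\cap H^1(\R^d)}<\infty .
\ee
For bounded domains, martingale solutions were obtained by Jiang et al. \cite{JJW}, and pathwise solutions and invariant measures by Brze\'zniak et al. \cite{BGL}.

Let $\mathcal I^\varepsilon$ be the set of invariant probability measures of \eqref{llb} on $H^1(\R^d)$. Huang, Qiu and Wang \cite{HQW} proved that \eqref{llb} is well posed in $H^1(\R^d)$ and that $\mathcal I^\varepsilon\ne\emptyset$. For $d=1$ they also proved the following limit theorem, which was extended to $d=2$ in \cite{QHW}.
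\begin{itemize}
\item[(L)] The set $\bigcup_{\varepsilon\in[0,1]}\mathcal I^\varepsilon$ is tight in $H^1(\R^d)$. If $\varepsilon_n\to\varepsilon_0$ and $\mu_n\in\mathcal I^{\varepsilon_n}$, then a subsequence of $\mu_n$ converges weakly to an element of $\mathcal I^{\varepsilon_0}$.
\end{itemize}

Statement (L) leaves open whether $\mathcal I^\varepsilon$ is always a single point. If it were, (L) would improve to convergence of the whole sequence. This is plausible, because the deterministic equation dissipates a strictly convex energy and its solutions decay exponentially. Soenjaya \cite{Soe} proved uniqueness on a bounded interval for small noise. We know of no earlier result that decides the question under \eqref{hyp} alone.

\subsection{Main results}
We show that the answer is negative in both dimensions. Put $\bfe=(0,0,1)$ and $\mathcal H=\{\bu\in H^1(\R^d):u_1=u_2=0\}$.

\begin{theorem}\label{main}
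Let $d=1$ or $d=2$.

{\rm(i)}. If \eqref{hyp} holds, there is $\varepsilon_*>0$ such that $\mathcal I^\varepsilon$ consists of one measure for each $\varepsilon\in[0,\varepsilon_*]$. This measure is a weakly continuous function of $\varepsilon$.

{\rm(ii)}. There are $\bff_k\in C_c^\infty(\R^d,\R^3)$, parallel to $\bfe$ and satisfying \eqref{hyp}, such that $\mathcal I^1$ contains two ergodic measures $\mu_0,\mu_1$ with $\mu_0(\mathcal H)=1$ and $\mu_1(\mathcal H)=0$.
\end{theorem}

Part (i) is a standard contraction argument, and part (ii) is the main result. For the noise in (ii), uniqueness is lost as $\varepsilon$ increases from $0$ to $1$. By alternating between $\mu_0$ and $\mu_1$, one sees that the subsequence in (L) cannot be dispensed with. Our noise uses infinitely many Wiener processes, and we do not determine the set of intensities for which uniqueness fails.

Next, we describe the proof of (ii). A noise parallel to $\bfe$ leaves $\mathcal H$ invariant, and we make $\mathcal H$ unstable. The noise has three parts. A large-scale part creates a slowly varying profile $u_3\approx a(t)x_1$ near the origin. A rapidly oscillating part acts on $z=u_1+iu_2$ as a deterministic damping $\kappa(x)$. Small transverse perturbations are then governed by
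$$(1+iax_1)\Delta-\kappa(x).$$
Although $\kappa\ge0$, this operator can have eigenvalues with positive real part.

An unstable eigenvalue does not suffice, since $z$ may move to high frequencies or to spatial infinity and lose its unstable component. The third part of the noise prevents this. It is weak, but it is present at every location and scale. We use it to show that the size of $z$ at a suitable point propagates forward in time with only a polynomial loss. These lower bounds are then applied at a space-time maximum of a weighted version of $|z|$.

Transverse instability was used to prove non-uniqueness for finite-dimensional systems by Coti Zelati and Hairer \cite{CZH}, Bedrossian et al. \cite{BBP} and Hairer and Stacy \cite{HS}. Liu, Liu and Shi \cite{LLS} used it for the Navier-Stokes equations on the two-dimensional torus. We share with \cite{HS,LLS} the strategy of freezing a slow process and absorbing a polynomial loss by exponential growth. In \cite{LLS} a quadratic invariant controls the high modes, and we have no such invariant here. That noise can return mass from high to low frequencies is an idea of Hairer and Rosati \cite{HR}, see also \cite{HPRY}. That oscillating Stratonovich noise acts as a deterministic dissipation is known from the work of Galeati \cite{Gal} on transport noise.

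Section 2 proves part (i). Section 3 contains uniform estimates, Section 4 the unstable operator, and Section 5 the construction of the noise. Lower bounds are propagated in Section 6, and part (ii) is proved in the last section.

We write $\|\cdot\|$ for the $L^2$ norm. In expressions such as $L^C$, $n^C$ and $r^{-C}$, the exponent is an absolute constant which may change from line to line, unless a dependence is indicated.

\section{Uniqueness for weak noise}
In this section, we prove the first part of the theorem.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $X=\|\bu\|_{H^1}^2$. The term $\bu\times\Delta\bu$ is orthogonal to $(1-\Delta)\bu$, and the cubic term is dissipative. So It\^o's formula gives
$$\frac d{dt}\E X^2+4\E\big(X\|(1-\Delta)\bu\|^2\big)\le C\varepsilon^2\,\E(X+X^2).$$
Since $\|\nabla\bu\|_{L^4}^4\le CX\|\bu\|_{H^2}^2$, for small $\varepsilon$ we get
$$\int_0^t\E\|\nabla\bu\|_{L^4}^4ds\le C\big(X(0)^2+\varepsilon^4t\big).$$
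For $d=2$ we perform this computation on the viscous approximations of \cite[Sections 2 and 3]{QHW}. They satisfy It\^o's formula in $H^1$ and converge to $\bu$ in probability in $L^2(0,t;H^1)$, so Fatou's lemma applies. By truncation, $\int\|\nabla\bu\|_{L^4}^4d\mu\le C\varepsilon^4$ for every $\mu\in\mathcal I^\varepsilon$.

Let $\bv$ be a stationary solution with ergodic law, let $\bu$ be any solution, and put $\bw=\bu-\bv$. The noise cancels in the equation for $\|\bw\|^2$, and
$$\frac d{dt}\|\bw\|^2\le-2\|\bw\|_{H^1}^2+2\|\nabla\bv\|_{L^4}\|\bw\|_{L^4}\|\nabla\bw\|\le\big(-1+C\|\nabla\bv\|_{L^4}^4\big)\|\bw\|^2 .$$
For small $\varepsilon$, the ergodic theorem gives $\|\bw(t)\|\to0$ almost surely. This proves uniqueness, and continuity follows from (L).
\end{proof}

\section{Uniform estimates of solutions}
In this section, we rescale the equation and derive estimates for noise parallel to $\bfe$.

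Take $\varepsilon=1$ and $\bff_k(x)=m^{-1}g_k(x/m)\bfe$ with $m\in(0,1)$. After replacing $\bu(t,x)$ by $\bu(m^2t,mx)$, equation \eqref{llb} becomes
\be\label{sc}
d\bu=\big[(I+\bu\times)\Delta\bu-m^2(1+|\bu|^2)\bu\big]dt+(\J\bu+\bfe)\circ dW,\qquad W=\sum_kg_kW_k,
\ee
where $\J\bu=\bu\times\bfe$. We take the $W_k$ two-sided. Write $\bu=\bu_\perp+\phi\bfe$, identify $\bu_\perp$ with $z=u_1+iu_2$, and put $P(\phi)=\phi+\phi^3$. Then
\begin{align}
dz&=\big[\dv\big((1+i\phi)\nabla z-iz\nabla\phi\big)-m^2(1+|\bu|^2)z\big]dt-iz\circ dW,\label{z}\\
d\phi&=\big[\Delta\phi-m^2P(\phi)+\im(\bar z\Delta z)-m^2|z|^2\phi\big]dt+dW.\label{phi}
\end{align}
For $z=0$, equation \eqref{phi} contracts $L^2$ distances exponentially. It therefore has a unique stationary solution $\phi^*$, which is adapted. We put $\bu^*=\phi^*\bfe$.

We often remove the stochastic integral by the Doss-Sussmann transformation. Given a starting time $t_0$, let $\omega=W(t)-W(t_0)$ and $\bu=e^{\omega\J}\by+\omega\bfe$. With $\bY=\by+\omega\bfe$ and $\nabla_\omega=\nabla+\nabla\omega\,\J$, we have $|\by_\perp|=|z|$ and
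\be\label{y}
\partial_t\by=\mathbf F(\by,\omega):=(I+\bY\times)\nabla_\omega^2\bY-m^2(1+|\bY|^2)\bY .
\ee

\begin{lemma}\label{mom}
Suppose $\Gamma^2:=1+m^{-2}+\sum_k\|g_k\|_{H^{10}}^2<\infty$ and $\bu(0)\in H^{10}$ is deterministic. Then every moment of
$$\sup_{[t,t+1]}\|\bu\|_{H^{10}}+\|\bu\|_{L^2(t,t+1;H^{11})}$$
is bounded uniformly in $t\ge0$. For $\bu^*$, the $L^q(\Omega)$ norm of this quantity is at most $C_q\Gamma^C$.
\end{lemma}

\begin{proof}
\emph{Step 1: energy inequalities.} We have $d\|\bu\|^2+2m^2\|\bu\|^2dt\le\Gamma^2dt+2(\phi,dW)$. For $j=1$ and $j=10$,
\be\label{en}
\begin{gathered}
d\|\bu\|_{H^j}^2+\|\bu\|_{H^{j+1}}^2dt\le C(\Gamma+\|\bu\|_{X_j})^Cdt+d\mathcal M_j,\\
d\langle\mathcal M_j\rangle\le C\Gamma^2(1+\|\bu\|_{H^j}^4)dt,
\end{gathered}
\ee
where $\mathcal M_j$ is a local martingale, $X_1=L^2$ and $X_{10}=H^2$. Indeed, the cross product does not contribute for $j=1$. For $j=10$ its top order term cancels, and Moser's inequality bounds the rest by $C\|\bu\|_{H^{5/2}}\|\bu\|_{H^{10}}\|\bu\|_{H^{11}}$. This term, the cubic term and the It\^o corrections are absorbed by interpolation. If $z=0$ there is no cross product, and one may take $X_{10}=H^1$.

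Fourier truncation and \eqref{en} give a local solution in $H^{10}$, which agrees with the solution of \cite{HQW} by pathwise uniqueness. The bounds below are first derived up to the time when $\|\bu\|_{H^{10}}$ reaches a large level. They do not depend on that level, so they also exclude blow-up.

Apply It\^o's formula to powers of $\|\bu\|_{H^j}^2$, absorb the quadratic variation by interpolating between $L^2$ and $H^{j+1}$, and use the BDG inequality. This proves the assertion on $\bu^*$. It also shows that $\sup_{[t,t+2]}\|\bu\|_{H^1}$ has $L^q(\Omega)$ norm at most $Cq^C$, and that it remains only to bound the moments of $\sup_{[t,t+1]}\|\bu\|_{H^2}$. From here on, multiplicative constants may depend on $\Gamma$ and $\bu(0)$.

\emph{Step 2: the supremum norm.} By It\^o's formula,
$$d|\bu|^2=\Big[\Delta|\bu|^2-2|\nabla\bu|^2-2m^2(|\bu|^2+|\bu|^4)+\sum_kg_k^2\Big]dt+2\phi\,dW.$$
For $\Lambda\ge1$ the drift is at most $(\Delta-\Lambda)|\bu|^2+C\Lambda^2$. Hence
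$$|\bu(t)|^2\le C\Lambda+2\int_0^te^{(t-s)(\Delta-\Lambda)}\phi\,dW .$$
Let $\mathcal K=1+\sup_{[t,t+2]}\|\bu\|_{L^\infty}^2$ and $k_q=\sup_t\|\mathcal K\|_{L^q(\Omega)}$ for $q\ge16$. We apply the factorization method in $L^{16}(\R^d)$ with exponent $1/4$. The BDG constant is $C\sqrt q$, and $\int_0^\infty s^{-1/2}e^{-2\Lambda s}ds\le C\Lambda^{-1/2}$. Therefore
$$k_q\le C\Lambda+C\sqrt q\,\Lambda^{-1/4}k_q^{1/2}.$$
The choice $\Lambda=q^{2/3}$ gives $k_q\le Cq^{2/3}$.

\emph{Step 3: the $H^2$ norm.} We use a perturbation argument of Cordes-Meyers type. Start \eqref{y} at time $t$, and let $R=1+\mathcal K+\sup_{[t,t+2]}(\|\bu\|_{H^1}+\|\omega\|_{H^{10}})$. Then $\partial_t\by=A\Delta\by+\mathbf h$, where $A=I+\bY\times$ and $\|\mathbf h\|\le CR^C$. Moreover
$$|A-\mathcal KI|\le(\mathcal K^2-\mathcal K)^{1/2}\le\mathcal K-\tfrac12 .$$
The operator $\mathcal K\Delta(\partial_t-\mathcal K\Delta)^{-1}$ has norm at most one on $L^2_tL^2_x$. By maximal regularity and Riesz-Thorin interpolation, its norm on $L^p_tL^2_x$ is at most $1+1/(4\mathcal K)$ for $p=2+c/\mathcal K$ with $c$ small. We cut off in time near $t$, or subtract $\bu(0)$ if $t=0$, and absorb the term $(A-\mathcal K)\Delta\by$. This gives $\|\Delta\by\|_{L^p_tL^2_x}\le CR^C$ on $[t+\frac12,t+2]$, and on $[0,2]$ if $t=0$.

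The $H^2$ energy estimate and Ladyzhenskaya's inequality show that $X=1+\|\Delta\by\|^2$ satisfies $X'\le CR^CX^2$. By H\"older's inequality, $CR^C\int X\le1$ on intervals of length $(CR)^{-C\mathcal K}$. The uniform Gronwall lemma now gives $X\le(CR)^{C\mathcal K}$ on $[t+1,t+2]$, and on $[0,2]$ if $t=0$. Finally $\mathcal K\log R\le\mathcal K^{4/3}+(\log R)^4$. The right-hand side has all exponential moments, since $k_q\le Cq^{2/3}$ and $\|R\|_{L^q(\Omega)}\le Cq^C$.
\end{proof}

We next record two local estimates with polynomial constants.

\begin{lemma}\label{int}
Let $B\subset B'$ be concentric balls whose radii differ by at least $1/M$, where $M\ge2$. Let $v$ solve $\partial_tv=A\Delta v+A'\cdot\nabla v+A''v$ on $U=(0,t)\times B'$, with $t\le1$. Suppose that the Hermitian part of $A$ is the identity and that the coefficients are bounded by $M$ in $L^\infty_tW^{5,\infty}_x$. Then
$$\|v(t)\|_{H^5(B)}\le(M/t)^C\|v\|_{L^2(U)},\qquad\|v(t)\|_{H^5(B)}\le M^C\big(\|v\|_{L^2(U)}+\|v(0)\|_{H^5(B')}\big).$$
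\end{lemma}

\begin{proof}
Differentiate $k$ times, test with the derivative times a squared cut-off, and integrate by parts once. The $L^\infty H^k\cap L^2H^{k+1}$ norm on a smaller cylinder is then bounded by $(M/t)^C$ times the $L^2H^k$ norm on a larger one. Iterate for $k=0,\dots,5$. For the second estimate, use cut-offs independent of time.
\end{proof}

For a time interval $\mathcal T$, set
\be\label{M}
M(\mathcal T)=2+\sup_{\mathcal T}\big(\|\bu\|_{H^9}+\|\bu^*\|_{H^9}\big)+\|\bu\|_{L^2(\mathcal T;H^{21/2})}+[W]_{C^{1/3}(\mathcal T;H^{10})}.
\ee

\begin{lemma}\label{loc}
Let $n$ be large, and suppose that $M([t_0-n^{-4},t_0+n^{-4}])\le n$ and
$$|z(t_0-n^{-4},x)|\le\alpha e^{n|x-p|^2}\quad\text{for all }x.$$
Then $\|z(t)\|_{H^5(B(p,1/n))}\le n^C\alpha$ for $|t-t_0|\le n^{-4}/2$. On this cylinder, $|z|$ is Lipschitz in $(t,x)$ with constant $n^C\alpha$.
\end{lemma}

\begin{proof}
Let $\rho=e^{-\Lambda(t)|x-p|^2}$, where $\Lambda$ increases linearly from $2n$ to $3n$ on the given interval. By \eqref{z},
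$$\frac d{dt}\|\rho z\|^2\le\int\big(\partial_t\rho^2+Cn^2|\nabla\rho|^2+Cn^2\rho^2\big)|z|^2\le Cn^2\|\rho z\|^2 .$$
Thus $\|z(t)\|_{L^2(B(p,2/n))}\le C\alpha$. Now apply Lemma \ref{int} to the linear equation satisfied by $e^{i\omega}z$. That equation also bounds the time derivative.
\end{proof}

\section{An unstable linear operator}
In this section, we construct the damping. For a bounded open box $Q\subset\R^d$ and a potential $\kappa_0\ge0$, let
$$\A_a=(1+iax_1)\Delta-\kappa_0$$
on $L^2(Q)$ with Dirichlet conditions. Then $-\A_a$ is associated with the form
$$\int_Q(1+iax_1)\nabla z\cdot\nabla\bar v+ia\,\partial_1z\,\bar v+\kappa_0z\bar v$$
on $H^1_0(Q)$. For bounded $a$, these operators are uniformly sectorial, and their resolvents are compact and norm continuous in $a$. Let $s(a)$ be the largest real part of an eigenvalue of $\A_a$. We repeatedly use that an isolated eigenvalue persists under norm resolvent convergence.

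\begin{lemma}\label{core}
Let $d=1$, $a=h^{-2}$, $Q=(-2h,1)$ and $\kappa_0=a\delta_{-h}$. For small $h>0$, we have $s(a)>0$.
\end{lemma}

\begin{proof}
Write the eigenvalue as $-ia\zeta$. The eigenvalue equation is
\be\label{ode}
z''=-\frac{\zeta+i\delta_{-h}}{x-ih^2}\,z .
\ee
Let $\zeta$ range over a bounded subset of $\mathbb C$, and solve \eqref{ode} with $z(-2h)=0$ and $z'(-2h)=1$. Then $z(-h)=h+O(h^2)$, and $z'$ jumps at $-h$ from $1+O(h)$ to $1+i+O(h)$.

The function $(x+2h)/(x-ih^2)$ differs from $1$ by $o(1)$ in $L^1(Q)$. Hence Gronwall's lemma shows that $z'$ is bounded, that $|z(x)|\le C(|x|+h)$, and that $z\to(1+i)Z$ in $C^1[0,1]$, where
$$xZ''=-\zeta Z,\qquad Z(0)=0,\quad Z'(0)=1 .$$
In terms of the Bessel function, $Z(1)=\zeta^{-1/2}J_1(2\sqrt\zeta)$, which vanishes at some $\zeta_0>0$. By Hurwitz's theorem there are $\zeta_h\to\zeta_0$ for which $z(1)=0$.

For $\zeta=\zeta_h$, multiply \eqref{ode} by $\bar z$ and integrate:
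$$\zeta_h\int_Q\frac{(x+ih^2)|z|^2}{x^2+h^4}\,dx=\int_Q|z'|^2dx+\frac{i|z(-h)|^2}{h+ih^2}.$$
The integral on the left has imaginary part $O(h^2)$, and its real part tends to $2\int_0^1Z^2/x\,dx>0$. The imaginary part of the right-hand side is $h+O(h^2)$. So $\im\zeta_h>0$, that is, $\re(-ia\zeta_h)>0$.
\end{proof}

The slope $a$ will be random. We therefore add a region in which decay is slow for every $a$.

\begin{lemma}\label{design}
Let $\pi\ne\delta_0$ be a probability measure on $[-a_0,a_0]$. There is $\sigma_0\in(0,1)$ with the following property. For each $\nu\in(0,\sigma_0)$ there are $Q$ and $\kappa_0=\kappa_0(x_1)$, with $\sqrt{\kappa_0}$ smooth and vanishing near the right end of $Q$, such that
$$s(a)\ge-\nu\quad(|a|\le a_0),\qquad\int s\,d\pi\ge\sigma_0 .$$
\end{lemma}

\begin{proof}
Let $d=1$, and pick $a_*\ne0$ in the support of $\pi$. By dilation and, if necessary, complex conjugation, Lemma \ref{core} gives an unstable operator with slope $a_*$ on an interval $Q_1$. Replace the point mass by a nearby $\kappa_1$ with $\sqrt{\kappa_1}\in C_c^\infty(Q_1)$. There are then $\sigma_1>0$ and a compact neighborhood $U$ of $a_*$ on which the spectral bound is at least $2\sigma_1$. Fix $\sigma_0\le\sigma_1\pi(U)/2$.

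Next take $Q_2=(X,X+R)$, to the right of $Q_1$, with zero potential. There $1+iax=(1+iaX)(1+\beta)$ with $|\beta|\le R/X$. By perturbation of the Dirichlet Laplacian, there is an eigenvalue
$$-c_1R^{-2}(1+iaX)\big(1+O(R/X)\big),$$
where $c_1$ is the first Dirichlet eigenvalue of $(0,1)$. For $X\gg R\gg1$, its real part exceeds $-\nu/2$ for all $|a|\le a_0$.

Let $Q$ be the convex hull of $Q_1\cup Q_2$, and let $\kappa_0=\kappa_1+\Lambda\chi^2$, where $\chi\ge0$ is smooth and positive exactly on the open gap. As $\Lambda\to\infty$, the resolvents converge in norm to the resolvent on $Q_1\cup Q_2$, extended by zero, uniformly in $a$. Indeed, along $a_k\to a$ and weakly convergent right-hand sides, the solutions are bounded in $H^1_0$ and $\Lambda\|\chi z\|^2\le C$. Their $L^2$ limits vanish on the gap and solve the equation on $Q_1\cup Q_2$. So a large $\Lambda$ gives $s>-\nu$ everywhere and $s>\sigma_1$ on $U$, whence $\int s\,d\pi\ge\sigma_0$.

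For $d=2$, multiply this interval by $(0,R')$. On the first Dirichlet mode in $x_2$, the operator differs from the one-dimensional one by $-c_1R'^{-2}(1+iax_1)$. It suffices to take $R'$ large.
\end{proof}

For these $Q$ and $\kappa_0$, the function $s$ is continuous on $[-a_0,a_0]$. Sectoriality, compactness and $H^2$ regularity in a box give
\be\label{res}
\|(\sigma-\A_a)^{-1}\|_{L^2\to H^2}\le C\qquad(|a|\le a_0,\ \re\sigma\ge s(a)+\nu).
\ee
For a ball $O$, we denote by $kO$ the concentric ball with $k$ times the radius.

\begin{lemma}\label{obs}
There is a closed ball $O$ of radius $r_0<1$, with $5O\subset Q$ and $\kappa_0=0$ on $5O$, such that for all large $T$, all $|a|\le a_0$ and all $p\in2O$,
$$\|e^{t\A_a}\delta_p\|_{L^2((T,T+1)\times O)}\ge e^{(s(a)-\nu)T}.$$
\end{lemma}

\begin{proof}
An eigenvalue with real part $s(a)$ has an eigenfunction $z$ which, if $d=2$, is a function of $x_1$ times a sine in $x_2$. The eigenvalue and the frequency of the sine are bounded uniformly in $a$. Hence $z$ has no zero in a fixed neighborhood in $Q$ of the right endpoint if $d=1$, or of a right corner if $d=2$. Place $5O$ there. The function $z/(1+iax_1)$ is an eigenfunction of the transpose $\A_a^\top$. So the spectral projection of $\delta_p$ for this eigenvalue is nonzero.

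Fix $a_1$. Choose $s(a_1)-\nu/2<\gamma_1<\gamma_2<s(a_1)$ so that $\A_{a_1}$ has no spectrum in $\gamma_1\le\re\sigma\le\gamma_2$. For $a$ near $a_1$, the spectral projection $\Pi_a$ for $\re\sigma>\gamma_2$ has finite rank and is continuous in $a$. Uniformly for such $a$, for $p\in2O$ and for $t\ge1$,
$$\|e^{t\A_a}\Pi_a\delta_p\|\ge ce^{\gamma_2t},\qquad\|e^{t\A_a}(1-\Pi_a)\delta_p\|\le Ce^{\gamma_1t}.$$
Moreover $\|e^{t\A_a}v\|_{L^2((0,1)\times O)}\ge c\|v\|$ on the range of $\Pi_a$. Otherwise a nonzero finite-dimensional invariant subspace, and so an eigenfunction, would vanish on $O$, contrary to unique continuation. These bounds prove the claim near $a_1$, and compactness completes the proof.
\end{proof}

\section{Construction of the noise}
In this section, we define the noise in terms of a large parameter $L$, and prove growth for the equation linearized at $\bu^*$.

\subsection{The slow field}
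Fix a nonzero $G\in C_c^\infty(\{1<|x|<2\})$ which is odd in $x_1$ and nonnegative for $x_1>0$. Let
$$m=L^{-2},\qquad g_0(x)=G(x/L).$$
Let $\Phi$ be the stationary solution of $d\Phi=[\Delta\Phi-m^2P(\Phi)]dt+g_0dW_0$. It is odd in $x_1$, and $\Phi(t,x)=L\Psi(t/L^2,x/L)$, where
$$d\Psi=(\Delta\Psi-L^{-2}\Psi-\Psi^3)dt+G\,d\widetilde W$$
for a Wiener process $\widetilde W$. Put $a(t)=\partial_1\Phi(t,0)=\partial_1\Psi(t/L^2,0)$.

\begin{lemma}\label{slow}
The following hold uniformly in $L$.

{\rm(i)}. All moments of $\sup_{[0,1]}\|\Psi\|_{W^{1,\infty}}$ are bounded.

{\rm(ii)}. Each derivative of $\Psi$ is bounded on $|x|\le1/2$ by a deterministic constant. In particular $|a(t)|\le a_0$. Also $|\nabla\Psi|\le C/|x|$ for $|x|\ge4$.

{\rm(iii)}. $\PP(|a(t)|\ge c)\ge c$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $Z$ be the stochastic convolution started at time $-2$. By comparison with an ordinary differential equation,
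$$\|\Psi(t)-Z(t)\|_{L^\infty}\le C(t+2)^{-1/2}+2\sup_{[-2,1]}\|Z\|_{L^\infty}\qquad(-2<t\le1).$$
Heat kernel smoothing gives (i).

Suppose $B(x_0,\rho)$ does not meet the support of $G$. Compare $\pm\Psi$ with the Keller-Osserman supersolution $C\rho/(\rho^2-|x-x_0|^2)+C(t-t')^{-1/2}$, and let $t'\to-\infty$. This gives $|\Psi(t,x_0)|\le C/\rho$, and interior regularity gives (ii).

Let $\Psi'$ agree with $\Psi$ at time $0$ and be driven by $\widetilde W(t)+t$ on $[0,1]$. The difference $D=\Psi'-\Psi$ is odd in $x_1$ and solves $\partial_tD=\Delta D-VD+G$, with $0\le V\le C(1+\Psi^2)$. By (i), there is $R$ such that $V\le R$ with probability at least $1/2$. On this event, $D\ge e^{-R}\int_0^te^{s\Delta}G\,ds$ for $x_1>0$, and so $\partial_1D(1,0)\ge c$. Hence one of $|\partial_1\Psi(1,0)|$ and $|\partial_1\Psi'(1,0)|$ is at least $c/2$ with probability at least $1/4$. The Cameron-Martin density has a fixed $L^2$ norm, so (iii) follows.
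\end{proof}

We restrict $L$ to a sequence along which the law of $a(t)$ converges to some $\pi\ne\delta_0$. Lemma \ref{design} provides $\sigma_0$. The number $\nu<\sigma_0/8$ will be fixed in Section 7, and it determines $Q$, $\kappa_0$ and $O$. The parameter $L$ is chosen last. Multiplicative constants may depend on $\nu$, but exponents do not. Set
$$T=\frac{\log L}{24\nu},\qquad\text{so that}\quad e^{3\nu T}=L^{1/8}.$$

\subsection{The oscillating noise and the weak noise}
Choose $\kappa\ge0$ with $\sqrt\kappa\in C_c^\infty(\R^d)$ and $\|\sqrt\kappa\|_{H^{10}}\le L^C$, such that
$$\kappa=\kappa_0\ \text{ on }Q,\qquad\kappa\ge L\ \text{ if }\dist(x,Q)\ge1/L\text{ and }|x|\le L^2 .$$
Let $N$ be a power of $L$, with an absolute exponent so large that every factor $L^C$ in this section is at most $N^{1/100}$. The family $(g_k)$ consists of $g_0$, the two functions
$$g_+=\sqrt{2\kappa}\cos Nx_1,\qquad g_-=\sqrt{2\kappa}\sin Nx_1,$$
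and the functions
\be\label{weak}
g_{j,l}(x)=N^{-1}(1+|j|)^{-3}(1+|l|)^{-23/2}(\chi_0e_l)(x-j),\qquad j,l\in\mathbb Z^d .
\ee
Here $(e_l)$ is the real trigonometric basis on $[-2,2]^d$, and $\chi_0\in C_c^\infty((-2,2)^d)$ equals one on $[-1,1]^d$. Then \eqref{hyp} holds, $\sum\|g_{j,l}\|_{H^{10}}^2\le CN^{-2}$, and $\Gamma\le N^C$. We denote by $W^{\rm w}$ the part of $W$ built from \eqref{weak}.

An event is called \emph{overwhelming} if, for every $K$, its probability is at least $1-N^{-K}$ for $L\ge L(K)$, uniformly in the starting times and initial data involved.

\begin{lemma}\label{env}
On any time interval of length $T+3$, the following bounds hold on an overwhelming event:
\begin{gather*}
\|\Phi\|_{L^\infty}\le L^2,\qquad\|\nabla\Phi\|_{L^\infty}^2\le L,\qquad[W_0]_{C^{1/3}}\le L,\qquad[W^{\rm w}]_{C^{1/3}H^{10}}\le1,\\
\|\phi^*-\Phi\|_{L^\infty}\le L^C/N,\qquad\|\nabla\phi^*\|_{L^\infty}+\|\phi^*\|_{H^9(4O)}\le L^C .
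\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from Lemma \ref{slow} and Chebyshev's inequality. In the rest of the proof, $O(\cdot)$ refers to all $L^q(\Omega)$ norms of the supremum over space and a unit time interval.

Let $Z$ be the stationary solution of $dZ=(\Delta-m^2)Z\,dt+d(W-g_0W_0)$. The contribution of $W^{\rm w}$ to $Z$ and $\nabla Z$ is $O(L^C/N)$. Let $\xi_\pm=O(L/N)$ be the stationary solutions of $d\xi_\pm=-N^2\xi_\pm dt+dW_\pm$. The contribution of $g_\pm$ is $g_\pm\xi_\pm+Z_\pm$, where
$$(\partial_t-\Delta+m^2)Z_\pm=\xi_\pm(\Delta+N^2-m^2)g_\pm .$$
The source is $O(L^C)$, and it also has the form $\partial_1O(L^C/N)+O(L^C/N)$. Thus $Z=O(L^C/N)$ and $\nabla Z=O(L^C)$.

For $\varrho=\phi^*-\Phi-Z$, monotonicity of the cube gives
$$\|\varrho(t)\|_{L^\infty}\le\int_{-\infty}^tm^2e^{-m^2(t-s)}\|(\Phi+Z)^3-\Phi^3\|_{L^\infty}ds .$$
So $\varrho=O(L^C/N)$, and Duhamel's formula gives $\nabla\varrho=O(L^C)$. Finally, only $W^{\rm w}$ acts on $5O$. The local bound follows from interior regularity for the semilinear heat equation satisfied there by $\phi^*-\omega$.
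\end{proof}

\subsection{Growth for the linearized equation}
For $v\in L^2$, let $Sv$ be the solution of the linear equation \eqref{z} with coefficients $\phi=\phi^*$ and $\bu=\bu^*$, and with value $v$ at time $t_1$.

\begin{proposition}\label{lin}
Let $t_0\le t_1\le t_0+1/2$, $p\in2O$ and $a=a(t_0)$. There are a function $F_0$ of unit $L^2$ norm, supported in $[t_0+T,t_0+T+2]\times O$, and a number $\ell_0\ge e^{(s(a)-\nu)T}$, both $\mathcal F_{t_0}$-measurable, with the following property. For each $\mathcal F_{t_1}$-measurable $v$, on an overwhelming event,
\be\label{lin1}
\Big|\iint F_0\,Sv\Big|\le L\ell_0\|v\|,
\ee
and, whenever $v$ is supported in $B(p,1/N)$,
\be\label{lin2}
\Big|\iint F_0\,Sv-\ell_0\int v\Big|\le L^{-1/9}\ell_0\|v\|_{L^1}.
\ee
\end{proposition}

\begin{proof}
We work on the event of Lemma \ref{env}. Let $t_2=t_1+L^{-C_1}$, with $C_1$ a large absolute constant, and let $\gamma=s(a)+2\nu\ge\nu$. Denote by $\|f\|_\pm$ the space-time $L^2$ norm of $e^{\pm\gamma(t-t_2)}f$ for $t_2<t<t_2+T+1$. All pairings are bilinear.

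Put $\Theta=g_0(W_0(t)-W_0(t_2))$, which vanishes for $|x|<L$. Define $\mathcal B=e^{i\Theta}\mathcal B_0e^{-i\Theta}$, where
$$\mathcal B_0z=\dv\big((1+i\Phi)\nabla z-iz\nabla\Phi\big)-(\kappa+m^2+m^2\Phi^2)z .$$

\emph{Step 1: comparison with the Dirichlet problem.} Let $\|F\|_+=1$. Let $\ell$ solve $-\partial_t\ell=\mathcal B^\top\ell+F$ with zero terminal value, and let $\ell^Q$ solve the same problem for $\A_a^\top$ on $Q$. Set
$$\mathcal E=\|\ell(t_2)\|+\|\ell\|_++\|\nabla(e^{i\Theta}\ell)\|_++\|\sqrt\kappa\,\ell\|_+ .$$
Let $Q'$ be the $1/L$-neighborhood of $Q$. By Lemma \ref{slow} (ii), $\nabla\Phi$ is bounded on $Q'$ and is $O(1/L)$ for $|x|\ge L^2$. Elsewhere $|\nabla\Phi|^2\le L\le\kappa$. Hence
$$\gamma+\kappa-\tfrac12|\nabla\Phi|^2\ge\tfrac12(\nu+\kappa)-C1_{Q'},$$
and the energy inequality gives $\mathcal E\le C(1+\|1_{Q'}\ell\|_+)$. We also have
$$\|\ell|_{\partial Q}\|_++\|1_{Q'\setminus Q}\ell\|_+\le CL^{-1/4}\mathcal E .$$
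For the trace, average along outward normal segments of length $L^{-1/2}$, on most of which $\kappa\ge L$. For the other term, use $H^1\subset L^4$.

By Lemma \ref{slow} (ii) and oddness, $\Phi-ax_1=O(1/L)$ on $Q$, together with its spatial derivatives. So the coefficients of $\mathcal B-\A_a$ are $O(1/L)$ there. By \eqref{res} and Plancherel's theorem, the solution of $\partial_tw=\A_aw+H$ with $w(t_2)=0$ satisfies $\sum_{k\le2}\|\nabla^kw\|_-\le C\|H\|_-$. Pair $w$ with the equations for $\ell$ and $\ell^Q$. The only boundary term is $\int_{\partial Q}(1+iax_1)\ell\,\partial_nw$, so
$$\|\ell^Q\|_+\le C,\qquad\|1_Q(\ell-\ell^Q)\|_+\le CL^{-1/4}\mathcal E .$$
Therefore $\mathcal E\le C$. Testing the equation for $\ell$ with $\Delta\bar\ell$ then gives
\be\label{adj}
\|\ell(t_2)\|\le C,\qquad\|(1-\Delta)\ell\|_+\le L^C .
\ee
If $F=0$ for $t<t_2+1$, interior estimates on $5O$, first for $\ell$ and then for $\ell-\ell^Q$, give
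\be\label{adj2}
\|\ell(t_2)\|_{H^5(4O)}\le C,\qquad\|(\ell-\ell^Q)(t_2)\|_{L^\infty(3O)}\le CL^{-1/4}.
\ee

\emph{Step 2: averaging.} Let $z=Sv$ and $y=e^{i\Theta}z$. We claim that, on an overwhelming event and for all $F$,
\be\label{av}
\Big|\iint Fy-\int z(t_2)\ell(t_2)\Big|\le N^{-1/4}\|z(t_2)\|\,\|F\|_+ .
\ee
We may assume $\|z(t_2)\|=1$. Put $W'=W-g_0W_0$ and $\psi=\phi^*-\Phi$. Since $\frac12(g_+^2+g_-^2)=\kappa$, the It\^o form of the equation is $dy=(\mathcal By+f)dt-iy\,dW'$, where
$$e^{-i\Theta}f=i(\psi\Delta z-z\Delta\psi)-\Big(m^2\psi(\phi^*+\Phi)+\tfrac12\sum g_{j,l}^2\Big)z .$$
We have $\int(\psi\Delta z-z\Delta\psi)\varphi=-\int\psi(2\nabla z\cdot\nabla\varphi+z\Delta\varphi)$. Using this, and integrating the oscillations of $g_\pm$ by parts, we get
$$\|f\|_{H^{-2}}\le\frac{L^C}N\|y\|_{H^1},\qquad\sum_{k\ne0}\|g_ky\|_{H^{-1}}^2\le\frac{L^C}{N^2}\|y\|_{H^1}^2 .$$
The second bound holds on all of $\Omega$.

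Stop when the running value of $\|y\|_-+\|\nabla y\|_-$ reaches $N^{1/8}$, and take all norms up to this time. Let $y_1$ solve $dy_1=(\Delta-1)y_1dt-iy\,dW'$ with $y_1(t_2)=0$. By It\^o's formula in $H^{-1}$ and the BDG inequality, $\|y_1\|_-$ has $L^q(\Omega)$ norm at most $C_qL^CN^{-7/8}$. So $\|y_1\|_-\le N^{-3/4}$ on an overwhelming event.

The function $y-y_1$ solves the pathwise equation
$$(\partial_t-\mathcal B)(y-y_1)=f+(\mathcal B-\Delta+1)y_1 .$$
Its source has weighted $L^2H^{-2}$ norm at most $N^{-1/2}$. Pairing with $\ell$ and using \eqref{adj} proves \eqref{av} for $F$ supported before the stopping time. By duality, $\|y\|_-\le C$. The energy inequality
\be\label{crude}
\frac d{dt}\|z\|^2+\|\nabla z\|^2\le\|\nabla\phi^*\|_{L^\infty}^2\|z\|^2\le L^C\|z\|^2
\ee
then yields $\|\nabla y\|_-\le L^C$. So the level $N^{1/8}$ is not reached, and \eqref{av} follows.

\emph{Step 3: conclusion.} Let $\ell_0$ be the norm in Lemma \ref{obs}. Let $F_0$ be the restriction of $\ell_0^{-1}\overline{e^{(t-t_2)\A_a}\delta_p}$ to $(t_2+T,t_2+T+1)\times O$. For $F=F_0$ we have
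$$\ell^Q(t_2,p)=\ell_0,\qquad\|F_0\|_+\le Ce^{\gamma T}\le CL^{1/8}\ell_0 .$$
Also $\|z(t_2)\|\le2\|v\|$ by \eqref{crude}. So \eqref{adj} and \eqref{av} give \eqref{lin1}.

For \eqref{lin2}, consider on $[t_1,t_2]$ the pathwise equation for $e^{i\omega}z$ and its transpose. The transposed flow increases $L^2$ norms by a factor of at most two. On $4O$, its coefficients satisfy the hypothesis of Lemma \ref{int} with $M=L^C$. The first estimate of that lemma and duality give $\|z(t_2)\|\le L^{CC_1}\|v\|_{L^1}$.

Now let $\ell^\sharp$ solve the transposed equation with value $e^{-i\omega}\ell(t_2)$ at time $t_2$. Then $\int z(t_2)\ell(t_2)=\int v\,\ell^\sharp(t_1)$. By \eqref{adj2} and the second estimate of Lemma \ref{int}, $\partial_t\ell^\sharp$ and $\nabla\ell^\sharp$ are bounded on $3O$ by $L^C\|F_0\|_+$, with $C$ independent of $C_1$. Hence, on $B(p,1/N)$,
$$|\ell^\sharp(t_1)-\ell_0|\le\big(L^{C-C_1/3}+L^C/N+CL^{-1/4}\big)\|F_0\|_+ .$$
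Together with \eqref{av}, this proves \eqref{lin2}.
\end{proof}

\section{Propagation of lower bounds}
In this section, we return to the nonlinear equation. Fix $\bu(0)\in H^{10}$ with $z(0)\ne0$. For $j\ge0$, let
$$I_j=[j(T+2),(j+1)(T+2)),\qquad M_j=M(I_{j-1}\cup I_j\cup I_{j+1}),$$
where $I_{-1}=\emptyset$. A point $(t_0,p)$ is called \emph{$n$-regular} if $t_0\ge n^{-4}$, $z_0:=z(t_0,p)\ne0$, and
$$|z(t_0-n^{-4},x)|\le n|z_0|e^{n|x-p|^2}\quad\text{for all }x.$$
This is an $\mathcal F_{t_0}$-measurable condition. Put $A_0=I+\bu(t_0,p)\times$ and $z_1=(I+A_0)z_0$. The vector $z_1$ is transverse, and $z_1=(2+i\phi(t_0,p))z_0$ in complex notation.

\subsection{A local perturbation of the noise}
All error terms in the next lemma are proportional to $|z_0|$, however large $z$ may be elsewhere.

\begin{lemma}\label{kick}
Let $K$ and $n\ge N$ be positive integers, $t_0\in I_j$ and $|p|\le n$. Let $r=n^{-C'}$ with $C'$ large depending on $K$, let $\tau=r^{C''}$ with $C''$ a large absolute constant, and put $t_1=t_0+\tau$. For each $\theta\in(0,\tau^2]$, one can add to $(W_k)$ an adapted drift, acting only during $[t_0,t_1]$, which changes its law by at most $n^{-K}$ in total variation and has the following effect.

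If $(t_0,p)$ is $n$-regular and $M_j\le n$, the solution $\bu^\theta$ driven by the shifted noise satisfies
\be\label{exp}
(\bu^\theta-\bu)(t_1)=\theta\bv-\theta^2\tau r^{d-2}(\bb+\boldsymbol\rho^\theta),\qquad\|(\bu^\theta-\bu)(t_1)\|_{H^2}\le\theta\tau^{3/4}|z_0| .
\ee
Here $\bv,\bb,\boldsymbol\rho^\theta$ are $\mathcal F_{t_1}$-measurable, $\bv$ and $\bb$ do not depend on $\theta$, $\bb$ is supported in $B(p,r)$, and
\be\label{b}
\|\bb\|_{L^1}\le C|z_1|,\qquad\Big|\int\bb-z_1\Big|\le r^{1/2}|z_0|,\qquad\|\boldsymbol\rho^\theta\|\le r|z_0| .
\ee
\end{lemma}

\begin{proof}
\emph{Step 1: the shift.} Fix $\alpha\in C_c^\infty(0,1)$ and $\beta\in C_c^\infty(B(0,1))$ with $\int\alpha^2=\int|\nabla\beta|^2=1$. Put
$$\eta(t,x)=\alpha\big((t-t_0)/\tau\big)\,\beta\big((x-p)/r\big).$$
Let $\chi$ be a cut-off on the same scales, equal to one near the support of $\eta$ and supported in $(t_0,t_1)\times B(p,2r)$. In this step we replace $\phi$ by zero after the first time $t\ge t_0$ at which $\|\phi(t)\|_{H^9}$ or $\|\phi\|_{L^2(t_0,t;H^{21/2})}$ exceeds $n$. This has no effect when $M_j\le n$.

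Solve the monotone equation
$$(\partial_t-\Delta)\xi+m^2(1+3\phi^2+3\phi\chi\xi+\chi^2\xi^2)\xi=\theta(\partial_t-\Delta)\eta,\qquad\xi(t_0)=0,$$
and put $\eta^\theta=\chi\xi$. Apply Duhamel's formula and maximal regularity to $\xi-\theta\eta$. This gives $\|\xi\|_{L^2H^{25/2}}\le\theta r^{-C}$ and, in $L^\infty H^9$,
\be\label{eta}
\eta^\theta=\theta\eta+\theta\eta_1+O(\theta^2\tau r^{-C}),\qquad\eta_1=O(\tau r^{-C}),
\ee
with $\eta_1$ independent of $\theta$. Define
$$k^\theta=-\Delta\eta^\theta+m^2\big(P(\phi+\eta^\theta)-P(\phi)\big),\qquad h^\theta=\partial_t\eta^\theta+k^\theta .$$
The equation for $\xi$ gives $h^\theta=\theta(\partial_t-\Delta)\eta+[\partial_t-\Delta,\chi]\xi$. Hence $h^\theta$ is adapted, is supported in $B(p,2r)$, and satisfies $\|h^\theta\|_{L^2H^{23/2}}\le\theta\tau^{-1}r^{-C}$.

Expand $h^\theta$ in a Fourier series around a lattice point $j'$ nearest to $p$. By \eqref{weak}, $h^\theta=\sum_lc_l(t)g_{j',l}$, with
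$$\int\sum_lc_l^2\,dt\le\tau^2r^{-C}\le n^{-2K}.$$
We replace $W$ by $W+\int_{t_0}^th^\theta ds$. Girsanov's theorem and Pinsker's inequality give the total variation bound.

\emph{Step 2: the response.} Start \eqref{y} at $t_0$, and write $\bu^\theta=e^{(\omega+\eta^\theta)\J}\by^\theta+(\omega+\eta^\theta)\bfe$. The difference $\bw=\by^\theta-\by$ solves
$$\partial_t\bw=\mathbf F(\by+\bw,\omega+\eta^\theta)-\mathbf F(\by,\omega+\eta^\theta)+k^\theta\J\bw+\mathbf S,$$
where
$$\mathbf S=\mathbf F(\by,\omega+\eta^\theta)-\mathbf F(\by,\omega)+k^\theta(\J\by+\bfe).$$
The source $\mathbf S$ is a polynomial in $\by,\omega,\eta^\theta$ and their spatial derivatives of order at most two. It vanishes when $\eta^\theta=0$. By the choice of $k^\theta$, it also vanishes when $\by_\perp=0$. So each monomial contains a factor coming from $\eta^\theta$ and a factor coming from $\by_\perp$.

Lemma \ref{loc} therefore gives $\|\mathbf S\|_{H^2}\le\theta r^{-C}|z_0|$. While $\|\bw\|_{H^2}\le1$, the energy estimate reads $\frac d{dt}\|\bw\|_{H^2}\le n^C\|\bw\|_{H^2}+\|\mathbf S\|_{H^2}$. Thus $\|\bw\|_{H^2}\le\theta\tau r^{-C}|z_0|$ on $[t_0,t_1]$.

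Let $\mathcal L$ be the linearization of $\mathbf F(\cdot,\omega)$ at $\by$. By the last bound and \eqref{eta},
$$\partial_t\bw=\mathcal L\bw+\theta\mathbf S_1+\theta^2\mathbf S_2+O(\theta^2\tau r^{-C}|z_0|)\quad\text{in }L^2,$$
where $\mathbf S_1$ does not depend on $\theta$. Using $\J^2\bY=-\by_\perp$ and $\bfe\times\J\bY=\by_\perp$, we compute
$$\mathbf S_2=-|\nabla\eta|^2(I+\bY\times)\by_\perp+\eta\Delta\eta\,\by_\perp+2\eta\nabla\eta\cdot\nabla_\omega\by_\perp+m^2\eta^2(3\phi\J\by-\by_\perp).$$
Let $\bv$ solve $\partial_t\bv=\mathcal L\bv+\mathbf S_1$ with $\bv(t_0)=0$. Since $\|\mathbf S_2\|_{H^2}\le r^{-C}|z_0|$, the $L^2$ energy estimate gives
$$\Big\|\bw(t_1)-\theta\bv(t_1)-\theta^2\int_{t_0}^{t_1}\mathbf S_2\,dt\Big\|\le\theta^2\tau^2r^{-C}|z_0| .$$

Put $\bb=-\tau^{-1}r^{2-d}\int\mathbf S_2\,dt$. In the first two terms of $\mathbf S_2$, freeze $\bY$ and $\by_\perp$ at $(t_0,p)$. These terms then contribute $(A_0+I)z_0=z_1$ to $\int\bb$. By Lemma \ref{loc}, the freezing and the other two terms contribute at most $n^C(r+\tau^{1/3})|z_0|$ in $L^1$.

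Finally, $\eta^\theta(t_1)=0$, so $\bu^\theta-\bu=e^{\omega\J}\bw$ at time $t_1$. Since $|e^{\omega\J}-I|\le Cn\tau^{1/3}$, multiplying by this rotation gives \eqref{exp} and \eqref{b}.
\end{proof}

\subsection{Short and long steps}
Given $c>0$, let $\varsigma=n^{-1/4-c}$. Let $p'$ be the point reached by moving a distance $2\varsigma$ from $p$ in the direction of the center of $O$. If $p$ is the center, any fixed direction may be used.

\begin{proposition}\label{step}
There is an absolute $c\in(0,1/8)$ with the following property. For each positive integer $K$ there is $C_K$, depending only on $K$, and for large $L$ there is $\delta>0$, such that for all integers $n\ge N$, $t_0\in I_j$ and $|p|\le n$, each implication below fails with probability at most $4n^{-K}+\PP(M_j>n^c)$.

{\rm(i)}. If $(t_0,p)$ is $n$-regular, then
$$\sup_{B(p',\varsigma)}|z(t_0+n^{-1/2},\cdot)|\ge n^{-C_K}|z_0| .$$

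{\rm(ii)}. Let $n\le N^K$ and $p\in2O$. If $(t_0,p)$ is $n$-regular and $\|(\bu-\bu^*)(t_0)\|\le\delta$, then
$$\sup_{[t_0+T,t_0+T+2]\times O}|z|\ge n^{-C_K}e^{(s(a(t_0))-\nu)T}|z_0| .$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{kick} for the $n^K$ values $\theta=l\tau^2n^{-K}$, $1\le l\le n^K$. In each case we find a linear functional $X$ of the transverse component, bounded by a constant times the supremum in question, such that
\be\label{quad}
X(z^\theta)=X_0+\theta X_1-\theta^2\tau r^{d-2}(X_2+E_\theta),\qquad|E_\theta|\le n^{-3K}|X_2| .
\ee
This will hold whenever the hypothesis holds and $M_j\le n^c$, except on an event of probability $n^{-K}$.

Taking second divided differences in \eqref{quad}, we see that $|X(z^\theta)|\ge\tau^6|X_2|$ for all but at most two values of $\theta$. The hypotheses, $z_0$ and $a(t_0)$ are not changed by the shifts. So the failure probabilities for $\bu$ and for $\bu^\theta$ differ by at most $n^{-K}$. Averaging over $\theta$ gives the stated bound. It remains to prove \eqref{quad}, with $|X_2|\ge|z_0|$ in (i) and $|X_2|\ge\ell_0|z_0|$ in (ii).

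Restart \eqref{y} at $t_1$. After that time both solutions have the same noise, and $\bw=\by^\theta-\by$ satisfies
\be\label{after}
\|\partial_t\bw-\mathcal L\bw\|\le n^C\|\bw\|_{H^2}^2
\ee
as long as $\|\bw\|_{H^2}\le1$.

(i). Let $t_2=t_0+n^{-1/2}$. For small $c$ we have $M_j^Cn^{-1/2}\le1$, so $\|\bw\|_{H^2}$ grows by at most a constant factor on $[t_1,t_2]$. Let $\varphi\ge0$ be a standard bump of integral one in $B(p',\varsigma)$. Put $\hat z=z_0/|z_0|$ and $X(z^\theta)=\int\varphi\,\hat z\cdot\by^\theta(t_2)$.

Let $\ell$ solve $-\partial_t\ell=\mathcal L^\top\ell$ with $\ell(t_2)=\varphi\hat z$. Let $\ell'$ solve the same problem with $\mathcal L$ replaced by $A_0\Delta$. Rescale space around $p$ by $n^{-1/4}$ and time by $n^{-1/2}$, and divide $\ell,\ell'$ by $n^{d/4}$. In these variables the terminal value has width $n^{-c}$. The coefficients of the two equations, and their derivatives, differ by at most $n^{Cc-1/6}(1+|x|)$. The $H^3$ energy estimate therefore gives $\|\ell-\ell'\|_{H^3}\le n^{Cc-1/6}$.

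The kernel of $e^{tA_0\Delta}$ is $(4\pi t)^{-d/2}A_0^{-d/2}\exp(-|x|^2A_0^{-1}/4t)$, and here $|x|\le3n^{-c}$ and $t\approx1$. The matrix $A_0$ is normal, with eigenvalues of the form $1+i\mu$, $\mu\in\R$. For $d=1,2$,
$$\re\big[(2+i\mu)(1+i\mu)^{-d/2}\big]\ge1 .$$
Hence $\hat z\cdot A_0^{-d/2}z_1\ge|z_0|$, while $|z_1|\le Cn^c|z_0|$. For small $c$ we conclude, in the original variables, that
$$z_1\cdot\ell(t_1,p)\ge C^{-1}n^{d/4}|z_0|,\qquad\|\ell\|_{L^\infty H^3}\le n^C .$$
Pair \eqref{after} with $\ell$, and use \eqref{exp} and \eqref{b}. We obtain \eqref{quad} with $X_2=\int\bb\cdot\ell(t_1)\ge|z_0|$ and $|E_\theta|\le n^C(r+\tau^{1/2})|z_0|$.

(ii). Let $X(z)=\iint F_0z$. Keep $L$ fixed and let $\delta\to0$. By the $L^2$ stability estimate of Section 2, applied to \eqref{sc}, and by interpolation, $\bu-\bu^*\to0$ in $H^8$ on $[t_0,t_0+T+2]$. This is uniform on the event considered, and in particular $z_0\to0$.

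The linearization at $\bu^*$ does not couple the transverse and axial components, and its transverse flow is $S$. So \eqref{after} and Gronwall's lemma give
$$\sup_{[t_1,t_0+T+2]}\big\|z^\theta-z-S\big((z^\theta-z)(t_1)\big)\big\|=o(1)\,\|(\bu^\theta-\bu)(t_1)\|_{H^2}.$$
For small $\delta$, this error contributes at most $r\ell_0|z_0|$ to $E_\theta$.

Apply Proposition \ref{lin} to $\bb_\perp$ and to the $n^K$ functions $\boldsymbol\rho^\theta_\perp$. Since $n\le N^K$, the exceptional events have total probability at most $n^{-K}$. By \eqref{lin2}, \eqref{b} and $|z_1|\ge2|z_0|$, the number $X_2=X(S\bb_\perp)$ satisfies $|X_2|\ge\ell_0|z_0|$. By \eqref{lin1}, $|E_\theta|\le2Lr\ell_0|z_0|$. This proves \eqref{quad}.
\end{proof}

\section{Non-uniqueness of invariant measures}
In this section, we show that the solution does not approach $\mathcal H$ in time average, and then construct the second invariant measure.

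\subsection{Choice of constants}
Let $M_j^*$ be $M_j$ with $\bu$ replaced by $\bu^*$. By Lemma \ref{mom}, $\|M_j^*\|_{L^q(\Omega)}\le C_qN^{C_2}$ with an absolute $C_2$. Let $n_0$ be the least power of two with $n_0^{c/2}\ge N^{C_2+1}$.

Let $C_0\ge5$ exceed the exponent in Lemma \ref{loc} by at least two. The \emph{$n$-grid} of $I_j$ consists of the points $(t_0,p)$ with $t_0\in I_j$, $|p|\le n$ and $(t_0-\min I_j,p)\in n^{-C_0}\mathbb Z^{1+d}$. Fix an absolute $K$ such that $n_0\le N^K$ and the $n$-grid has at most $n^{K-3}$ points for $n\ge n_0$.

The constants $C_K$ and $\sigma_0$ do not depend on $\nu$, and $\log n_0\le C\log L$ with an absolute $C$. We may therefore fix $\nu<\sigma_0/8$ so small that
\be\label{T}
\sigma_0T\ge8C_K\log n_0 .
\ee
Finally we take $L$ large, and take $\delta$ from Proposition \ref{step}.

Let $\Xi_j$ be the least power of two, not smaller than $n_0$, such that for every power of two $n\ge\Xi_j$ we have $M_j\le n^c$, and implication (i) of Proposition \ref{step} holds on the whole $n$-grid of $I_j$. Fix $q\ge2K/c$. By a union bound, for powers of two $n\ge n_0$,
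\be\label{tail}
\PP(\Xi_j>n)\le\alpha_jn^{-3},\qquad\alpha_j=C\big(1+n_0^{-cq/2}\,\E M_j^q\big).
\ee
The $\alpha_j$ are bounded by Lemma \ref{mom}. Hence $\bar\Xi_j=\sup_i2^{-|i-j|}\Xi_i$ is almost surely a finite power of two, and $\bar\Xi_{j\pm1}\le2\bar\Xi_j$.

We call $I_j$ \emph{good} if the following three conditions hold, and \emph{bad} otherwise:
\begin{itemize}
\item $\bar\Xi_j=n_0$;
\item $\|\bu-\bu^*\|\le\delta$ throughout $I_j$;
\item implication (ii) holds with $n=n_0$ at all points of the $n_0$-grid with $p\in2O$.
\end{itemize}
For $t\in I_j$, define
$$\lambda(t)=\begin{cases}\bar\Xi_j&\text{if $I_j$ is bad, or if $j\ge1$ and $I_{j-1}$ is bad},\\ \sigma_0/2-s(a(t))&\text{otherwise}.\end{cases}$$
In all cases $\lambda(t)\ge\sigma_0/2-s(a(t))\ge-C$.

\subsection{A maximum argument}

\begin{lemma}\label{max}
Almost surely, $\liminf_{t\to\infty}t^{-1}\int_0^t\lambda\ge0$.
\end{lemma}

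\begin{proof}
The argument is pathwise. Put $V(x)=\sqrt{n_0}\,\dist(x,O)^2$ and
$$\mathcal Y(t,x)=\log|z(t,x)|-V(x)+\int_0^t\lambda .$$
By continuity, $z(t_*,x_*)\ne0$ for some $t_*\in(0,1)$ and some $x_*$. We may replace $\Xi_0$ by a larger power of two, since this changes $\lambda$ only on a bounded interval. If $\Xi_0$ is large enough, then $\mathcal Y(t,x)<\mathcal Y(t_*,x_*)$ for all $t\le t_*/2$, and $2\Xi_0^{-4}<t_*/2$.

Let $t$ be large, and let $(\bar t,\bar x)$ maximize $\mathcal Y$ on $[0,t]\times\R^d$. We claim that $\bar t>t-T-2$. Suppose this fails, and let $\bar t\in I_j$. Put $D=\dist(\bar x,O)$, and let $n$ be the least power of two with $n\ge\max(\bar\Xi_j,8n_0D^2)$. Then $|\bar x|\le n-1$, $\lambda\le2n$ on $I_{j-1}\cup I_j$, and
$$V(x)-V(\bar x)\le1+\tfrac n4|x-\bar x|^2 .$$
So maximality gives
$$|z(t',x)|\le e^2|z(\bar t,\bar x)|\,e^{n|x-\bar x|^2/4}\qquad(\bar t-2n^{-4}\le t'\le\bar t).$$
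Let $(t_0,p)$ be a nearest point of the $n$-grid with $t_0\le\bar t$. By Lemma \ref{loc}, $|z(t_0,p)|\ge|z(\bar t,\bar x)|/2$. Hence $(t_0,p)$ is $n$-regular. In each of the following cases we find a larger value of $\mathcal Y$ on $[0,t]\times\R^d$.

\emph{Case 1: $n\le16r_0^{-2}n_0D^2$.} Then $D\ge r_0/4$, and the ball $B(p',\varsigma)$ is closer to $O$ than $\bar x$ by at least $\varsigma/2$. By implication (i), $\mathcal Y$ increases by at least
$$\tfrac12\sqrt{n_0}\,D\varsigma-C_K\log n-C\ge\tfrac18r_0n^{1/4-c}-C_K\log n-C>0 .$$

If Case 1 does not occur, then $n>16n_0D^2$, and so $n=\bar\Xi_j$.

\emph{Case 2: Case 1 does not occur and $I_j$ is bad.} Then $\lambda\ge n/2$ on $I_j\cup I_{j+1}$. By implication (i), $\mathcal Y$ increases by at least
$$\tfrac14n^{1/2}-C\sqrt n\,\varsigma-C_K\log n-C>0 .$$

\emph{Case 3: Case 1 does not occur and $I_j$ is good.} Then $n=n_0$ and $D<r_0/4$, so $p\in2O$. On $[t_0,t_0+T+2]$ the slope $a$ varies by $O(T/L^2)$, and $s$ is uniformly continuous. Also $V=0$ on $O$. By implication (ii) and \eqref{T}, $\mathcal Y$ increases by at least
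$$\big(\sigma_0/2-\nu-o(1)\big)T-C_K\log n_0-C>0,$$
where $o(1)\to0$ as $L\to\infty$.

This proves the claim. Since $\lambda\ge-C$, it follows that
$$\mathcal Y(t_*,x_*)\le\sup_{[t-T-2,t]}\log\|z\|_{L^\infty}+\int_0^t\lambda+C(T+2).$$
By Lemma \ref{mom} and the Borel-Cantelli lemma, the supremum is at most $o(t)$ almost surely. Divide by $t$ to conclude.
\end{proof}

\begin{proposition}\label{pers}
We have $\limsup_{t\to\infty}t^{-1}\int_0^t\E\|z\|\,ds>0$.
\end{proposition}

\begin{proof}
Suppose that these averages tend to zero. By \eqref{phi},
$$\frac d{dt}\|\phi-\phi^*\|\le-m^2\|\phi-\phi^*\|+C\|z\|(1+\|\bu\|_{H^4})^2 .$$
With Lemma \ref{mom}, this gives $t^{-1}\int_0^t\E\|\bu-\bu^*\|\,ds\to0$.

On intervals of fixed length, $\bu$ and $\bu^*$ have bounded moments in $L^\infty H^{10}\cap L^2H^{11}\cap C^{1/3}L^2$. By interpolation, $\E|M_j-M_j^*|^q$ and $\PP(\sup_{I_j}\|\bu-\bu^*\|>\delta)$ tend to zero in Ces\`aro mean over $j$. By the choice of $n_0$, the upper Ces\`aro mean of $\alpha_j$ is therefore bounded by a constant independent of $L$.

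By \eqref{tail},
$$\PP(\bar\Xi_j>n)\le n^{-3}\sum_i8^{-|i-j|}\alpha_i .$$
Implication (ii) fails somewhere on the $n_0$-grid of $I_j$ with probability at most $\alpha_jn_0^{-3}$. Hence the upper Ces\`aro means of $\PP(I_j\text{ is bad})$ and $\E(\bar\Xi_j1_{\{\bar\Xi_j>n_0\}})$ are at most $Cn_0^{-3}$ and $Cn_0^{-2}$, respectively. Consequently,
$$\limsup_{t\to\infty}\frac1t\int_0^t\E\lambda\le\frac{\sigma_0}2-\E\,s(a(0))+Cn_0^{-2}.$$
As $L\to\infty$, we have $\E\,s(a(0))\to\int s\,d\pi\ge\sigma_0$. So the right-hand side is negative for large $L$. Since $\lambda$ is bounded below, this contradicts Lemma \ref{max} and Fatou's lemma.
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
It suffices to consider \eqref{sc}. The law $\mu_0$ of $\bu^*(0)$ is the only invariant measure carried by $\mathcal H$, and so it is ergodic.

Let $\bar\mu_t$ be the average over $[0,t]$ of the laws of $\bu$. For a bounded Lipschitz weight $\rho$, It\^o's formula gives
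$$\frac d{dt}\E\|\rho\bu\|^2+2m^2\E\|\rho\bu\|^2\le4\|\nabla\rho\|_{L^\infty}^2\E\|\bu\|^2+\sum_k\|\rho g_k\|^2 .$$
As in \cite{HQW}, this shows that the $L^2$ tails of $\bu$ are small in mean, uniformly in time. Together with Lemma \ref{mom} and interpolation, it follows that $(\bar\mu_t)$ is tight in $H^1(\R^d)$. By Proposition \ref{pers} and uniform integrability, $\bar\mu_t$ has a limit point $\mu$ as $t\to\infty$ with $\int\|z\|\,d\mu>0$.

By \cite[Lemma 2.6]{HQW}, convergence of initial data in $H^1$ implies convergence of solutions in $L^2$ in probability. So the transition semigroup maps bounded $L^2$-continuous functions to bounded $H^1$-continuous ones. The former determine measures on $H^1$, and the Krylov-Bogoliubov argument shows that $\mu$ is invariant.

Since $\mu(\mathcal H)<1$, some ergodic component $\mu_1$ of $\mu$ satisfies $\mu_1(\mathcal H)<1$. The set $\mathcal H$ is invariant, so $\mu_1(\mathcal H)=0$.
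\end{proof}

\end{document}
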